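\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\textsf{E}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\Var}{\textsf{Var}}
\newcommand{\tO}{\widetilde O}
\newcommand{\F}{\mathscr F}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The Gaussian approximation for the\\[4pt]
Karp--Sipser matching algorithm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Karp--Sipser algorithm is a classical greedy method for finding large
matchings. On the random graph $G(n,c/n)$ with $c>e$, Aronson, Frieze and
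Pittel (1998) showed that the expected number of vertices lost in its second
phase is $n^{1/5}$ up to powers of $\log n$. We determine the exact order and
the limit law. Regarding the algorithm as an urn, we approximate the number of
leaves by a reflected Gaussian process which solves a linear stochastic
differential equation. It follows that the loss, divided by $n^{1/5}$,
converges in distribution and with all moments to an explicit multiple of a
Brownian functional $\Lambda$. The same $\Lambda$ appears for a class of degree
sequences that includes random $d$-regular graphs for every $d\ge3$. As an
application, we obtain the limit law of the gap between a maximum matching and
the matching found by the algorithm.
\end{abstract}

\section{Introduction.}

Greedy rules are the usual way to find a large matching quickly. They are used
on their own and as the first stage of exact algorithms. The rule of Karp and
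Sipser (1981) is also a basic tool in the theory of sparse random graphs, where
it gave the first asymptotic formula for the matching number.

The algorithm is as follows. If the current graph has a leaf, that is, a vertex
of degree one, a leaf is chosen at random and its edge is put in the matching.
We call this a {\bf leaf step}. Otherwise a uniformly random edge is put in the
matching, and we call this a {\bf free step}. In both cases the two matched
vertices are deleted with all their edges. An unmatched vertex whose last edge
disappears is {\bf lost}. The steps are numbered $j=0,1,\ldots$, and the
algorithm stops when no edge remains. Let $X_j$ be the number of leaves and
$s_j$ the sum of the degrees at the start of step $j$, and put
$J=\min\{j:X_j=0\}$. The steps before $J$ form {\bf Phase 1} and the others
form {\bf Phase 2}. The non-isolated vertices at time $J$ form the {\bf core}.
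Every leaf edge belongs to some maximum matching, so Phase 1 makes no mistakes.
The quality of the algorithm is therefore measured by
$$L_n=\text{the number of vertices lost in Phase 2},$$
where $n$ is the number of vertices of the graph.

Karp and Sipser proved that $L_n=o(n)$ with high probability on $G(n,c/n)$.
Aronson, Frieze and Pittel (1998) showed that for $c<e$ the algorithm finds a
maximum matching with high probability. For $c>e$ they proved bounds of the
form
\begin{equation}\label{afp}
n^{1/5}(\log n)^{-C}\le \E L_n\le n^{1/5}(\log n)^{C}.
\end{equation}
The exponent $1/5$ had appeared earlier in Frieze, Radcliffe and Suen (1995),
who studied a related rule on random cubic graphs and obtained bounds that
differ by a factor $\log n$. For degree sequences satisfying a log-concavity
condition, including regular ones, Bohman and Frieze (2011) bounded the loss by
$n^{1-\epsilon}$ for some $\epsilon>0$. More recent work concerns Phase 1 and
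the matching number. Glasgow, Kwan, Sah and Sawhney (2025) proved a central
limit theorem for the matching number, and Budzinski, Contat and Curien (2022)
and Budzinski and Contat (2024) found the size of the core at criticality. To
our knowledge it has remained open whether the logarithms in (\ref{afp}) are
needed, and no limit law for $L_n$ has been obtained.

In this paper we settle both questions. We show that
$$n^{-1/5}L_n\longrightarrow (27\kappa/4)^{1/5}\Lambda$$
in distribution and with all moments. Here $\kappa$ is an explicit constant and
$\Lambda$ is a non-degenerate random variable that does not depend on the
model.

The method comes from urn theory. Zhang and Hu (2009), extending Bai, Hu and
Zhang (2002), wrote the composition of a generalized Friedman's urn as a
martingale plus a linear drift with a coefficient of order $1/\text{time}$.
They replaced the martingale by a Brownian motion on the same probability
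space, solved the resulting linear equation, and read the limit theorems off
its solution. The Karp--Sipser algorithm is an urn whose balls are half-edges,
colored by the degrees of their vertices. Towards the end, $s_j$ falls by
about $4$ per step, and in a leaf step
\begin{equation}\label{rec}
X_{j+1}-X_j\approx-\frac{4X_j}{s_j}-\text{const}\cdot\frac{s_j}{n}
+\text{a martingale difference}.
\end{equation}
This is a recursion of the same kind, with three new features. The urn is being
emptied, the free steps reflect $X_j$ at zero, and the second term in
(\ref{rec}) is what remains after a cancellation between larger terms. To
evaluate that term we need the composition of the urn to within its Gaussian
fluctuations, until it is nearly empty. We obtain this from a
variation-of-constants martingale, using the cut-off line of Kim (2006) and
Janson and Luczak (2007). Brownian approximations of leaf removal were used for
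other questions by Dembo and Montanari (2008) and in the two papers on the
critical core cited above.

Section 2 states the approximation theorems. Section 3 collects the properties
of the limit processes, and Section 4 applies the results to Erd\H os--R\'enyi
and random regular graphs. The approximation theorems are proved in Section 5.
Throughout, $C$ and $c_0$ are positive constants that may change from line to
line. We write $f=\tO(f')$ if $|f|\le C(\log n)^Cf'$. An event holds
{\bf with overwhelming probability} (w.o.p.) if it fails with probability
$O(n^{-A})$ for every fixed $A$. A quantity is $o(1)$ w.o.p.\ if, for each
fixed $\epsilon>0$, its absolute value is w.o.p.\ at most $\epsilon$.

\section{Strong approximation.}

For each $n$ let $d_1,\ldots,d_n$ be non-negative integers with even sum, and
put $g_n(x)=n^{-1}\sum_ix^{d_i}$. The {\bf configuration multigraph} is
obtained by giving $d_i$ half-edges to vertex $i$ and pairing all half-edges
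uniformly at random. Conditioned on being simple, it is uniform among the
graphs with these degrees. The algorithm runs on multigraphs without change,
except that a free step which selects a loop deletes only one vertex.

\begin{assumption}\label{A1}
We have $\max_id_i\le\log n$ and $\sum_id_i^6=O(n)$, and the empirical
distribution of the degrees converges to a distribution with generating
function $g$.
\end{assumption}

Then $g_n^{(k)}\to g^{(k)}$ uniformly on $[0,1]$ for $k\le5$. Write $h=g''$ and
$h_n=g_n''$.

\begin{assumption}\label{A2}
The function $h$ is non-constant and log-concave on $(0,1]$.
\end{assumption}

In particular $h>0$ and $h'>0$ on $(0,1]$. Let $\varphi(u)=1-g'(u)/g'(1)$, let
$u_*$ be the largest fixed point of $\varphi\circ\varphi$ in $[0,1]$, and put
$\beta_*=\varphi(u_*)$. The last assumption says that the core has linear size.

\begin{assumption}\label{A3}
$\beta_*<u_*$.
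\end{assumption}

For $0\le\beta\le u\le1$ with $u>0$, define
$$r(\beta,u)=\frac{h(u)}{\int_0^1h(\beta+t(u-\beta))\,dt}\ \ge1 .$$
This function is locally Lipschitz. Solve
\begin{equation}\label{ode}
\frac{d\beta}{du}=-r(\beta,u),\qquad \beta(u_*)=\beta_*,
\end{equation}
for decreasing $u$. The solution meets the diagonal $\beta=u$ at a point
$\beta_\infty\in(0,1)$. We set
\begin{equation}\label{kappa}
\kappa=\frac{h^3\,(h')^4}{\big(3(h')^2-2hh''\big)^3}
\quad\text{evaluated at }\beta_\infty .
\end{equation}
Log-concavity gives $hh''\le(h')^2$, so $0<\kappa<\infty$.

Let $B$ be a standard Brownian motion. For $t>0$ define
\begin{equation}\label{limit}
Z(t)=t+B(t^{-1/2}),\qquad R(t)=Z(t)-\inf_{t'\ge t}Z(t'),\qquad V(t)=tR(t),
\end{equation}
and put $V(0)=0$ and
$$\Lambda=\int_0^\infty R(t)\,dt .$$
The variable $t$ stands for the rescaled number of remaining half-edges, so it
decreases as the algorithm runs.

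\begin{theorem}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, the algorithm on the configuration
multigraph can be realized on one probability space with a standard Brownian
motion $B$ and random variables $S_n,\omega_n$ independent of $B$, such that
the following hold.

{\rm (i)} The ratios $S_n/n^{3/5}$ and $\omega_n/n^{1/5}$ lie between positive
constants and converge in probability to constants. The second limit is
$(27\kappa/4)^{1/5}$.

{\rm (ii)} For some $\gamma>0$, w.o.p.,
\begin{align}
\max_{j\ge J}\big|X_j-4\omega_nV(s_j/S_n)\big|&\le n^{1/5-\gamma},\label{apX}\\
|L_n-\omega_n\Lambda|&\le n^{1/5-\gamma}.\label{apL}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Under Assumptions \ref{A1}--\ref{A3}, run the algorithm on a uniformly random
simple graph with degrees $d_1,\ldots,d_n$. Then
$n^{-1/5}L_n\to(27\kappa/4)^{1/5}\Lambda$ in distribution and with all moments.
\end{theorem}

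\begin{remark}\rm
By Theorem \ref{T1} and its proof, all but a vanishing fraction of the loss
occurs while the number of remaining edges is of order $n^{3/5}$. This scale is
already present in the work behind (\ref{afp}). What is new is the description
of the process on that scale.
\end{remark}

\begin{remark}\rm
Log-concavity of $g''$ was used by Bordenave, Lelarge and Salez (2011) in
studying the rank of sparse graphs. Here it makes the drift of $X_j$ negative
throughout Phase 2. We do not treat the critical case $c=e$, and we do not have
a closed form for $\E\Lambda$.
\end{remark}

\section{Properties of the limit processes.}

Since $Z$ is continuous and $Z(t)\to\infty$ as $t\to\infty$, the process $R$ is
finite, non-negative and continuous on $(0,\infty)$. The first proposition
identifies $V$ as the reflected, continuous form of (\ref{rec}).

\begin{proposition}\label{P1}
For $0<t<T$,
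$$V(t)=V(T)-\int_t^T\frac{V(y)}{y}\,dy-\int_t^Ty\,dy
+\int_{T^{-1/2}}^{t^{-1/2}}\tau^{-2}\,dB(\tau)+\int_t^Ty\,dI(y),$$
where $I$ is continuous and non-decreasing, and $dI$ is carried by $\{V=0\}$.
\end{proposition}

\pf Take $I(t)=\inf_{t'\ge t}Z(t')$, which is locally constant where $R>0$. In
the time $\tau=t^{-1/2}$ we have $V=\tau^{-2}(\tau^{-2}+B(\tau)-I)$, and
integration by parts gives the formula. \qed

\begin{proposition}\label{P2}
For $t,y>0$,
\begin{equation}\label{tail}
\PP(R(t)>y)\le\min\big\{e^{-4t^{3/2}y},\ 2e^{-t^{1/2}y^2/2}\big\}.
\end{equation}
For every $p\ge1$ and $T\ge1$,
\begin{equation}\label{ends}
\Big\|\int_T^\infty R\,dt\Big\|_p\le C_pT^{-1/2},\qquad
\Big\|\int_0^{1/T}R\,dt\Big\|_p\le C_pT^{-3/4}.
\end{equation}
The variable $\Lambda$ has all moments, is positive a.s., and is not constant.
\end{proposition}

\pf Let $\tau=t^{-1/2}$ and $W(v)=B(\tau)-B(\tau-v)$, a Brownian motion on
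$[0,\tau]$. If $t'\ge t$ and $v=\tau-(t')^{-1/2}$, then $t'-t\ge2t^{3/2}v$.
Hence $R(t)\le\sup_{v\le\tau}(W(v)-2t^{3/2}v)$. The law of the maximum of a
Brownian motion with negative drift gives the first bound in (\ref{tail}), and
the reflection principle gives the second. Thus
$\|R(t)\|_p\le C_p\min(t^{-3/2},t^{-1/4})$, and Minkowski's inequality gives
(\ref{ends}) and the finiteness of the moments. Almost surely $Z$ is not
monotone, so $\Lambda>0$. Finally $\Lambda\ge\int_1^2(Z(t)-Z(3))\,dt$, and the
right side is a non-degenerate normal variable. So $\Lambda$ is unbounded. \qed

\section{Applications.}

We begin with the Erd\H os--R\'enyi graph. For $c>e$ let $\alpha_*$ be the
smallest root of $\alpha=c\exp(-ce^{-\alpha})$, put $\alpha^*=ce^{-\alpha_*}$,
and define
$$\kappa_c=\exp\Big\{-\alpha_*-\int_0^{\alpha^*-\alpha_*}
\frac{1-e^{-y}}{y+1-e^{-y}}\,dy\Big\}.$$

\begin{theorem}\label{T3}
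Let $c>e$, and let the graph be $G(n,c/n)$, or $G(n,m)$ with $2m/n\to c$. Then
$n^{-1/5}L_n\to(27\kappa_c/4)^{1/5}\Lambda$ in distribution and with all
moments. In particular,
$$\E L_n\sim(27\kappa_c/4)^{1/5}\,\E\Lambda\cdot n^{1/5},\qquad
\Var L_n\sim(27\kappa_c/4)^{2/5}\,\Var\Lambda\cdot n^{2/5},$$
and both constants are positive and finite.
\end{theorem}

\pf Take $g(x)=e^{c(x-1)}$, for which Assumption \ref{A2} is clear. In the
variable $\alpha=c(1-u)$, the map $\varphi$ becomes
$\alpha\mapsto ce^{-\alpha}$. Its fixed point $\alpha_0$ exceeds $1$ because
$c>e$. The function $c\exp(-ce^{-\alpha})-\alpha$ is positive at $0$, and it
vanishes at $\alpha_0$ with derivative $\alpha_0^2-1>0$. Hence
$\alpha_*<\alpha_0<\alpha^*$, which is Assumption \ref{A3}. With
$y=c(u-\beta)$ we have $r=y/(1-e^{-y})$ and $dy=c(1+r)\,du$ along (\ref{ode}).
Therefore $\kappa=e^{-c(1-\beta_\infty)}=\kappa_c$.

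Consider independent Poisson$(2m/n)$ degrees. By the Poisson tail bound and
Hoeffding's inequality, w.o.p.\ their maximum is at most $\log n$, their
empirical sixth moment is bounded, and their empirical distribution is within
$o(1)$ of Poisson$(c)$. Condition on the sum being $2m$, and then on the
configuration multigraph being simple. This produces $G(n,m)$, and the
conditioning event has probability at least $c_0n^{-1/2}$ (see Lemma
\ref{Lsimple} below). So the three properties hold w.o.p.\ for $G(n,m)$.

Given its degrees, $G(n,m)$ is uniform. Theorem \ref{T2} holds along every
sequence of degree sequences with these properties, and hence uniformly over
them. The exceptional event does not affect moments, since $L_n\le n$. For
$G(n,c/n)$, condition on the number of edges, which is $cn/2+O(n^{2/3})$
w.o.p. \qed

Next we compare the output with an optimal matching.

\begin{theorem}\label{T4}
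In the setting of Theorem \ref{T3}, let $\mu_n$ be the size of a maximum
matching and $\mu_n'$ the size of the matching found by the algorithm. Then
$$n^{-1/5}(\mu_n-\mu_n')\overset{\mathscr D}{\longrightarrow}
\tfrac12(27\kappa_c/4)^{1/5}\Lambda .$$
\end{theorem}

\pf Phase 1 is optimal, so $2(\mu_n-\mu_n')=L_n-U_n$, where $U_n$ is the number
of vertices missed by a maximum matching of the core. Given its vertex set and
its number of edges, the core is uniform among graphs of minimum degree at
least two (Aronson, Frieze and Pittel, 1998). By Lemmas \ref{Lcomp} and
\ref{Lphase1} it has linear size, and its average degree tends to a constant
greater than two. Frieze and Pittel (2004) proved that, with high probability,
a maximum matching of such a graph misses one vertex in each isolated odd cycle
and at most one other vertex, and that the number of these cycles is bounded in
probability. So $U_n$ is bounded in probability. \qed

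For regular graphs Phase 1 is empty, and $L_n$ counts all unmatched vertices.

\begin{theorem}\label{T5}
Fix $d\ge3$. On a uniformly random $d$-regular graph with $dn$ even,
$n^{-1/5}L_n\to(27\kappa/4)^{1/5}\Lambda$ in distribution and with all moments,
where
$$\kappa=\frac{(d-1)(d-2)}{d^2}\exp\Big\{-d\int_0^1
\Big(w+\frac{(d-1)(1-w)}{1-w^{d-1}}\Big)^{-1}dw\Big\}.$$
\end{theorem}

\pf For $g(x)=x^d$ the assumptions hold with $u_*=1$ and $\beta_*=0$. With
$w=\beta/u$ we have $r=(d-1)(1-w)/(1-w^{d-1})$, and (\ref{ode}) becomes
$du/u=-dw/(w+r)$. This determines $\beta_\infty$, and (\ref{kappa}) equals
$(d-1)(d-2)\beta_\infty^d/d^2$. \qed

\section{Proof of the approximation theorems.}

We work with the configuration multigraph and take $n$ large. Two known results
are needed.

\begin{lemma}\label{Lfreed}
{\rm (Freedman, 1975; van de Geer, 1995)} Let $M$ be a martingale in discrete
or continuous time, with $M_0=0$ and jumps bounded by $K$. Then
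$$\PP\big(\sup|M|\ge y,\ \langle M\rangle_\infty\le v\big)
\le2\exp\{-y^2/(2v+2Ky)\}.$$
\end{lemma}

So, w.o.p., $\langle M\rangle_\infty\le v$ implies $\sup|M|=\tO(\sqrt v+K)$. In
particular, if non-negative adapted variables are bounded by $\tO(1)$ and their
conditional means add up to at most $v$, then their sum is $\tO(v+1)$ w.o.p.

\begin{lemma}\label{Lsimple}
{\rm (Janson, 2009)} Suppose the degree sum $s$ tends to infinity, the maximum
degree is $o(\sqrt s)$, and $\rho=\sum_id_i(d_i-1)/s$ is bounded. Then the
configuration multigraph is simple with probability
$\exp(-\rho/2-\rho^2/4)+o(1)$.
\end{lemma}

We generate the pairing while the algorithm runs. Give the half-edges
independent uniform heights in $[0,1]$. A half-edge is {\bf alive} until it is
used. A level $z$ starts at $1$. To make a {\bf draw} means to lower the level
to the greatest height of an alive half-edge and to use that half-edge. Draws
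are of two kinds, and a step consists of the following operations.
\begin{enumerate}
\item If there is a leaf, choose one at random and use its half-edge. Otherwise
make a draw of the first kind.
\item Make a draw of the first kind and pair the two half-edges. The owner of
each of them is deleted at the moment it is used.
\item While some deleted vertex has an alive half-edge, use the one with the
smallest label, make a draw of the second kind, and pair the two.
\end{enumerate}
Given the past, the heights of the alive half-edges are independent and uniform
on $[0,z]$. So each draw picks a uniform alive half-edge, independently of the
distance by which the level falls. The procedure is therefore the Karp--Sipser
algorithm on a uniform pairing. Let $\F_j$ be the history up to the start of
step $j$, and write $\E_j=\E[\,\cdot\,|\F_j]$. Given $\F_j$, the remaining
pairing is uniform.

Let $\beta(z)$ be the length of the part of $[z,1]$ traversed during draws of
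the second kind. After the last step we lower the level to $0$ and count this
stretch as being of the second kind. Put $u=\beta+z$, so that $1-u$ is the
length traversed during draws of the first kind. Let $v_k(z)$ be the number of
undeleted vertices with $k$ alive half-edges when the level is $z$. We first
solve the urn for all the colors $k\ge2$.

\begin{lemma}\label{Lcomp}
W.o.p., for all $z\in[0,1]$ and $2\le k\le\log n$,
\begin{equation}\label{comp}
v_k(z)=\frac{nz^k}{k!}\,g_n^{(k)}(\beta(z))
+\tO\Big(1+\sqrt{nz^{\min(k,4)}}\Big).
\end{equation}
\end{lemma}

\pf Fix $k$ and put $l=\min(k,4)$. Fix also $y\in\{1/n,2/n,\ldots,1\}$ and a
multiple $\theta\in[0,1]$ of $n^{-2}$. For $z\ge y$ define
$$f_z(i)=\binom ik y^k(\theta-\beta(z))^{i-k}z^{-i}\quad(i\ge k),\qquad
\Phi(z)=\sum_{i\ge k}v_i(z)f_z(i),$$
with $f_z(i)=0$ for $i<k$. Let $\chi$ be the indicator that the current draw is
of the second kind. As $z$ decreases, a vertex with $i$ alive half-edges is hit
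at rate $i/z$, and its contribution to $\Phi$ then changes by
$\chi f_z(i-1)-f_z(i)$. On the other hand,
$$-\frac{d}{dz}f_z(i)=\frac iz\big(f_z(i)-\chi f_z(i-1)\big).$$
Deleting a leaf does not change $\Phi$, because $k\ge2$. Hence $\Phi$ is a
martingale as $z$ decreases from $1$ to $y$. We stop it when the condition
\begin{equation}\label{stop}
0\le\theta-\beta(z)\le z-y+n^{-2}
\end{equation}
ceases to hold.

Under (\ref{stop}), for $i\le\log n$,
$$f_z(i)\le2\,\PP\big({\rm Bin}(i,y/z)\ge l\big)
\le2\min\{1,(y\log n/z)^l\}.$$
By Chernoff's bound at dyadic values of $z$, w.o.p.\ the number of vertices
with at least $l$ heights in $[0,z]$ is $\tO(nz^l+1)$ for all $z$. On this
event
$$\langle\Phi\rangle\le\tO(1)\int_y^1(nz^l+1)(y/z)^l\,\frac{dz}z=\tO(ny^l+1).$$
By Lemma \ref{Lfreed}, the stopped martingale stays within
$\tO(1+\sqrt{ny^l})$ of $\Phi(1)=ny^kg_n^{(k)}(\theta)/k!$. This holds w.o.p.\
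simultaneously for all the polynomially many triples $(k,y,\theta)$.

Now take $\theta$ to be the least multiple of $n^{-2}$ not below $\beta(y)$.
Then (\ref{stop}) holds on all of $[y,1]$. Moreover
$0\le(\theta-\beta(y))/y\le1/n$, so $\Phi(y)=v_k(y)+\tO(1)$. This proves
(\ref{comp}) at $z=y$. Between consecutive values of $y$ the main term changes
by $\tO(1)$, and w.o.p.\ there are $\tO(1)$ draws. So (\ref{comp}) holds for
all $z$. \qed

From now on $z_j,\beta_j,u_j$ and $v_k$ refer to the start of step $j$. We
often drop the index $j$, and $\Delta$ denotes the increment over the step.
Supermartingales are stopped at the first step at which an estimate already
proved fails; w.o.p.\ there is no such step. Let $\ell_j$ be the number of
vertices lost in step $j$. Put $x=X/s$, $H=s-X$, $q_k=kv_k/H$ for $k\ge2$, and
$$\hat r=\sum_{k\ge2}(k-1)q_k,\qquad\hat\delta=1-\hat rq_2,\qquad
\rho=(1-x)\hat r=\frac1s\sum_kk(k-1)v_k .$$
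Summing (\ref{comp}) over $k$ gives
\begin{equation}\label{sums}
H=nz\{g_n'(u)-g_n'(\beta)\}+\tO(1+z\sqrt n),\qquad
s\rho=nz^2h_n(u)+\tO(1+z\sqrt n).
\end{equation}

\begin{lemma}\label{Lstep}
The quantities $\Delta X$, $\Delta s$ and $\ell$ are always $\tO(1)$. Suppose
$s\ge n^{1/10}$ and $H>0$. The following relations hold up to errors
$\tO(1/s)$. In a leaf step,
\begin{align}
\E_j\Delta X&=-(1-x)^2\hat\delta-x(3-x+\rho),\qquad
\E_j\Delta s=-2(1+\rho),\label{mean}\\
\E_j(\Delta X)^2&=2q_3+\tO\Big(x+(1-q_2)^2+\sum_{k\ge4}q_k\Big),\label{var}\\
\E_j|\Delta s+4|&=\tO(x+1-q_2).\label{four}
\end{align}
In a free step, $\E_j\Delta X=2(1-\hat\delta)$. In either case
$\E_j\ell=\rho x$, and the expected number of draws of the second kind is
$\rho$ times the number of draws of the first kind.
\end{lemma}

\pf A step makes at most $2\log n$ draws. Couple them with sampling with
replacement from the $s$ half-edges alive at the start of the step. With
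probability $1-\tO(1/s)$ the two samples agree, and the sampled half-edges
belong to distinct vertices other than the chosen leaf. Let
$K,K',K_1,K_2,\ldots$ be independent, equal to $1$ with probability $x$ and to
$k\ge2$ with probability $(1-x)q_k$. Then $\E(K-1)=\rho$. On the event just
described, a leaf step makes $K-1$ draws of the second kind, and
$$\Delta X=-1-1_{\{K=1\}}+\sum_{i<K}\big(1_{\{K_i=2\}}-1_{\{K_i=1\}}\big),\quad
\Delta s=-2K,\quad\ell=\sum_{i<K}1_{\{K_i=1\}}.$$
A free step has $x=0$, makes two draws of the first kind and $K+K'-2$ of the
second, and has $\Delta X=\sum_{i\le K+K'-2}1_{\{K_i=2\}}$ and $\ell=0$. Taking
expectations gives all the assertions except (\ref{var}).

For (\ref{var}), note that $\Delta X=0$ if $K=K_1=2$, that $\Delta X=-1$ if
$K=2$ and $K_1=3$, and that $\Delta X=1$ if $K=3$ and $K_1=K_2=2$. Every other
outcome involves a leaf, a degree of at least four, or two degrees equal to
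three. \qed

For $z>0$ and $\beta+z\le1$ let
$$\delta(\beta,z)=1-\frac{z^2h(\beta)h(\beta+z)}{\{g'(\beta+z)-g'(\beta)\}^2},$$
and define $\delta_n$ in the same way from $g_n$. Then
\begin{equation}\label{pos}
\delta(\beta,z)>0 .
\end{equation}
This is clear if $h(\beta)=0$. Otherwise, log-concavity and
$h(\beta)<h(\beta+z)$ give
$$\int_0^1h(\beta+tz)\,dt\ge\int_0^1h(\beta)^{1-t}h(\beta+z)^t\,dt
>\sqrt{h(\beta)h(\beta+z)} .$$

\begin{lemma}\label{Lphase1}
Fix a small $\epsilon>0$. W.o.p.\ the following hold.

{\rm (i)} Up to and including the first step with $z_j<\epsilon$, the
increments of $z$ are uniformly $o(1)$, and uniformly
\begin{equation}\label{fluid}
\beta_j=\sum_{i<j}\rho_i(u_i-u_{i+1})+o(1).
\end{equation}

{\rm (ii)} There is a constant $\beta_0\in(0,\beta_\infty)$ such that
$\beta_j\ge\beta_0$ whenever $z_j<1/2$.

{\rm (iii)} $(\beta_J,u_J)=(\beta_*,u_*)+o(1)$.
\end{lemma}

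\pf While $z\ge\epsilon$, (\ref{sums}) shows that $s\ge c_0n$ and that $\rho$
is bounded. A draw made at level $z'$ among $s'$ alive half-edges lowers the
level by $z'$ times a Beta$(1,s')$ variable. So the increments of $z$, $\beta$
and $u$ have conditional $L^p$ norms $\tO(1/n)$ for each $p$. The expected
length traversed by draws of either kind is $z/s$ times their expected number,
up to $\tO(n^{-2})$. Lemma \ref{Lstep} now gives
$$\E_j[\Delta\beta+\rho\Delta u]=\tO(n^{-2}).$$
There are at most $n$ steps. Burkholder's and Markov's inequalities, with $p$
arbitrarily large, yield (i).

While $z\ge1/2$, (\ref{sums}) and $s\le ng_n'(1)$ show that $\rho\ge\rho_0$ for
a constant $\rho_0>0$. Then (\ref{fluid}) gives $\beta\ge\rho_0(1-u)-o(1)$.
Since $1-z=(1-u)+\beta$ and $\beta_j$ is non-decreasing, (ii) follows.

In a leaf step $-\Delta s$ is twice the number of draws. Hence
$\E_j\Delta(nz^2/s)=\tO(n^{-2})$ while $z\ge\epsilon$, and these increments
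have $L^p$ norms $\tO(1/n)$. As above, $s=(g'(1)+o(1))nz^2$ for $j\le J$ as
long as $z\ge\epsilon$. By (\ref{sums}), $\rho=h(u)/g'(1)+o(1)$, so
(\ref{fluid}) gives $\beta=\varphi(u)+o(1)$. Consequently
$$\frac Xn=\frac{s-H}{n}=g'(1)\,z\,F(u)+o(1),\qquad
F(u)=u-\varphi(\varphi(u)).$$
We have $F(1)\ge0$, so $F>0$ on $(u_*,1]$. The equation $F(u_*)=0$ says that
$g'(u_*)-g'(\beta_*)=g'(1)(u_*-\beta_*)$. Therefore
$$F'(u_*)=1-\frac{h(u_*)h(\beta_*)}{g'(1)^2}=\delta(\beta_*,u_*-\beta_*)>0,$$
and $F<0$ just below $u_*$. Take $\epsilon<(u_*-\beta_*)/2$. Phase 1 cannot end
while $u$ is above $u_*$ by a fixed amount, because then $X>0$. It cannot
continue until $u$ is below $u_*$ by a fixed amount, because $X\ge0$. This
proves (iii). \qed

Put
$$P_n=\frac{h_n'}{h_n},\qquad Q_n=\frac{3(h_n')^2-2h_nh_n''}{h_n^2}.$$
On $[\beta_0,1]$ the functions $h_n,P_n,Q_n$ lie between positive constants and
have bounded derivatives. Taylor's formula gives
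\begin{equation}\label{taylor}
\delta_n(\beta,z)=Q_n(\beta)z^2/12+O(z^3),\qquad\beta\ge\beta_0 .
\end{equation}
Use (\ref{taylor}) for small $z$, and (\ref{pos}) with uniform convergence for
the other values. On the region $\{z\ge1/2\}\cup\{\beta\ge\beta_0\}$, which
w.o.p.\ the process never leaves, we obtain
\begin{equation}\label{lower}
\delta_n(\beta,z)\ge c_0z^2,\qquad c_0z\le g_n'(u)-g_n'(\beta)\le Cz .
\end{equation}

\begin{lemma}\label{Lq}
W.o.p., at every step with $x\le1/2$ and $s\ge n^{1/10}$, we have
$s\asymp nz^2$ and
\begin{gather}
1-q_2\le\hat r-1=\tO(z+s^{-1}),\qquad
\sum_{k\ge4}q_k=\tO(z^2+n^{-1/2}+s^{-1}),\label{q1}\\
\hat\delta=\delta_n(\beta,z)+\tO(n^{-1/2}+s^{-1}),\label{q2}\\
2q_3=P_n(\beta)z+\tO\big(z^2+(nz)^{-1/2}+s^{-1}\big)
\quad\text{if }\beta\ge\beta_0.\label{q3}
\end{gather}
Further, there is a constant $C_0$ such that, if the step is a leaf step and
$0<\lambda\le(\log n)^{-C_0}$, then
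\begin{equation}\label{mgf}
\E_je^{\lambda\Delta X}\le1-c_0\lambda z^2
+\tO\big(\lambda^2z+\lambda n^{-1/2}+\lambda s^{-1}\big).
\end{equation}
\end{lemma}

\pf By (\ref{sums}) and (\ref{lower}), $s\asymp H\asymp nz^2$. Consider a sum
$\sum_{k\ge l}c_kq_k$ with $|c_k|\le k$ and $l\in\{3,4\}$. Substituting the
main terms of (\ref{comp}) gives a value $O(z^{l-2})$. The error of the
substitution is $\tO((nz)^{-1/2}+s^{-1})$ for $l=3$ and
$\tO(n^{-1/2}+s^{-1})$ for $l=4$. Since $(nz)^{-1/2}\le C(z+s^{-1})$, this
gives (\ref{q1}) and (\ref{q3}).

For (\ref{q2}) we use the identity
$$\hat\delta=(\hat r-1)(1-q_2)-\sum_{k\ge4}(k-3)q_k .$$
With the main terms substituted, the right side is $\delta_n(\beta,z)$. Each
factor of the product has main term $O(z)$ and error
$\tO((nz)^{-1/2}+s^{-1})$. So the product has error $\tO(n^{-1/2}+s^{-1})$, as
does the sum.

In a leaf step, Lemma \ref{Lstep} and (\ref{lower}) now give
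$$\E_j\Delta X\le-c_0z^2-2x+\tO(n^{-1/2}+s^{-1}),\qquad
\E_j(\Delta X)^2=\tO(z+x+s^{-1}).$$
Apply $e^y\le1+y+y^2$ for $|y|\le1$. If $C_0$ is large, the term
$\tO(\lambda^2x)$ is absorbed by $-2\lambda x$, and (\ref{mgf}) follows. \qed

Fix a small $\eta\in(0,0.01)$ and divide Phase 2 at the stopping times
$$a=\min\{j:s_j\le n^{3/5+\eta}\},\qquad b=\min\{j:s_j\le n^{3/5-\eta}\}.$$
By Lemma \ref{Lphase1}(iii) and (\ref{sums}), $J<a$ w.o.p.

\begin{lemma}\label{Lbefore}
W.o.p., $X_j=\tO(1/z_j)$ and $s_j\asymp nz_j^2$ for $J\le j\le b$. Moreover,
w.o.p.,
$$\beta_a=\beta_\infty+o(1),\qquad
\max_{J\le j\le a}X_j+\sum_{J\le j<a}\ell_j=\tO(n^{1/5-\eta/2}).$$
\end{lemma}

\pf Let $y\in[n^{-0.22}/2,1]$ be a power of $1/2$, and put
$\lambda=y(\log n)^{-C_1}$ with $C_1$ large. While $z\ge y$ and
$X\le\lambda^{-1}(\log n)^2$, we have $H\ge c_0ny^2\ge c_0n^{0.56}$ and
$x\le1/2$. Also $n^{-1/2}+s^{-1}=O(n^{-0.06}z^2)$. So (\ref{mgf}) shows that
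$e^{\lambda X}$ is a supermartingale during leaf steps.

Each run of leaf steps in Phase 2 starts just after a free step, with
$X\le2\log n$ and hence $\lambda X\le1$. The probability that such a run takes
$X$ above $\lambda^{-1}(\log n)^2$ while $z\ge y$ is at most
$e^{1-(\log n)^2}$. A union bound over the runs and over $y$ shows that
$X_j=\tO(1/z_j)$ in Phase 2 as long as $z_j\ge n^{-0.22}$. At the first step
with $z_j<n^{-0.22}$ we have $s_j=X_j+H_j=O(n^{0.56})$, so that step comes
after $b$. This proves the first assertion.

It follows that $X_j=\tO(n^{1/2}s_j^{-1/2})$ and
$\E_j\ell_j=\tO(n^{1/2}s_j^{-3/2})$. The $s_j$ are distinct integers, so these
means add up to $\tO(n^{1/5-\eta/2})$ over $J\le j<a$. Lemma \ref{Lfreed} then
bounds the loss.

Finally, while $z\ge\epsilon$ in Phase 2 we have $x=o(1)$, and so
$\rho=r(\beta,u)+o(1)$ by (\ref{sums}). By (\ref{fluid}), Lemma
\ref{Lphase1}(iii) and Gronwall's inequality, $(\beta_j,u_j)$ stays within
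$o(1)$ of the solution of (\ref{ode}) until $z<\epsilon$. After that $\beta$
changes by at most $\epsilon$. As $\epsilon$ is arbitrary,
$\beta_a=\beta_\infty+o(1)$. \qed

We come to the Gaussian approximation. Put $\bar\beta=\max(\beta_a,\beta_0)$
and
$$N=nh_n(\bar\beta),\qquad P=P_n(\bar\beta),\qquad Q=Q_n(\bar\beta).$$
Define $S=S_n$, $D$ and $\omega=\omega_n$ by
\begin{equation}\label{scales}
D=\frac{QS}{48N},\qquad D^2=\frac{P}{2\sqrt{NS}},\qquad\omega=\frac{SD}4 .
\end{equation}
Solving these equations gives
$$S^{5/2}=\frac{1152\,PN^{3/2}}{Q^2},\qquad
\omega^5=\frac{27}4\,\frac{NP^4}{Q^3}.$$
These variables are $\F_a$-measurable, and $S\asymp n^{3/5}$,
$D\asymp n^{-2/5}$, $\omega\asymp n^{1/5}$. By Lemma \ref{Lbefore} and
(\ref{kappa}), they satisfy part (i) of Theorem \ref{T1}. Let $t_j=s_j/S$, so
that $t_a\asymp n^\eta$ and $t_b\asymp n^{-\eta}$.

\begin{proposition}\label{Pwindow}
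If $\eta$ is small enough, the process can be realized together with a standard
Brownian motion $B$, independent of $\F_a$, such that w.o.p.
\begin{align}
\max_{a\le j\le b}|x_j-DR(t_j)|&=\tO(n^{-2/5-3\eta/2}),\label{winx}\\
\sum_{a\le j<b}\ell_j&=\omega\int_{t_b}^{t_a}R(t)\,dt
+\tO(n^{1/5-\eta/2}).\label{winl}
\end{align}
\end{proposition}

\pf Write $O^*(n^\alpha)$ for $O(n^{\alpha+C\eta})$, where $C$ is an absolute
constant. All estimates below hold w.o.p., uniformly for $a\le j\le b$.

{\it Step 1: the coefficients.} We have $b-a=O^*(n^{3/5})$ and
$1/s=O^*(n^{-3/5})$. By Lemma \ref{Lbefore}, $z=O^*(n^{-1/5})$,
$1/z=O^*(n^{1/5})$ and $x=O^*(n^{-2/5})$. Also
$|\beta_j-\bar\beta|\le z_a$. Thus (\ref{sums}) gives
$s=Nz^2(1+O^*(n^{-1/5}))$. From Lemma \ref{Lq} and (\ref{taylor}),
\begin{equation}\label{coef}
\hat\delta=\frac{Qs}{12N}+O^*(n^{-1/2}),\quad
2q_3=P\sqrt{\frac sN}+O^*(n^{-2/5}),\quad\hat r-1=O^*(n^{-1/5}).
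\end{equation}
The linear term of (\ref{rec}) is removed by dividing by $s$. Indeed,
$$\Delta x=\frac{\Delta X-x\Delta s}{s}+\tO(s^{-2}),$$
and in a leaf step (\ref{mean}) gives
$$\E_j[\Delta X-x\Delta s]=-(1-x)^2\hat\delta+x(1-x)(\hat r-1)+\tO(1/s).$$
With (\ref{var}), (\ref{q1}) and (\ref{coef}), we obtain in a leaf step
\begin{equation}\label{dx}
\E_j\Delta x=-\frac Q{12N}+O^*(n^{-11/10}),\qquad
\Var(\Delta x|\F_j)=\frac{P}{N^{1/2}s^{3/2}}+O^*(n^{-8/5}).
\end{equation}

{\it Step 2: counting steps.} The conditional mean of $\Delta X$ is at least
$1$ in a free step and is $O^*(n^{-2/5})$ in a leaf step. By Lemma
\ref{Lfreed}, the martingale part of $X_b-X_a$ is $O^*(n^{3/10})$. Since
$X_b=O^*(n^{1/5})$, there are $O^*(n^{3/10})$ free steps between $a$ and $b$.
Together with (\ref{four}) and Lemma \ref{Lfreed}, this gives
$\sum_{a\le i<b}|\Delta s_i+4|=O^*(n^{2/5})$. Hence, for any weights $w_i$,
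\begin{equation}\label{riemann}
\sum_{a\le i<j}w_i=\frac14\sum_{a\le i<j}w_i(s_i-s_{i+1})
+O^*(n^{2/5})\max_i|w_i| ,
\end{equation}
and the same holds if the free steps are omitted from the left side. Define
$$Y_j=\sum_{a\le i<j}1_{\{X_i>0\}}\Delta x_i,\qquad
M_j=\sum_{a\le i<j}1_{\{X_i>0\}}(\Delta x_i-\E_i\Delta x_i).$$
From (\ref{dx}), (\ref{riemann}) and (\ref{scales}),
\begin{align}
Y_j&=M_j+D(t_j-t_a)+O^*(n^{-1/2}),\label{drift}\\
\langle M\rangle_j&=D^2(t_j^{-1/2}-t_a^{-1/2})+O^*(n^{-1}).\label{qv}
\end{align}

{\it Step 3: embedding.} We use the Skorokhod embedding for martingales (Hall
and Heyde, 1980, Appendix I). Let $W$ be a Brownian motion independent of
$\F_a$, and put $T_a=0$. Given the past, embed the conditional law of
$\Delta M_j$ in $W(T_j+\cdot)-W(T_j)$, using a time $\tau_j$, and put
$T_{j+1}=T_j+\tau_j$. Then sample the rest of step $j$ from its conditional law
given $\F_j$ and $\Delta M_j$. This preserves the law of the process and gives
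$M_j=W(T_j)$. Given the past, $\tau_j$ has mean $\E_j(\Delta M_j)^2$, and its
$p$th moment is at most $C_p\E_j|\Delta M_j|^{2p}$.

The bound $|\Delta M_j|=O^*(n^{-3/5})$ is deterministic. So Burkholder's
inequality bounds every $L^p$ norm of $\max_j|T_j-\langle M\rangle_j|$ by
$O^*(n^{3/10-6/5})$. By Markov's inequality and (\ref{qv}),
$$T_j=D^2(t_j^{-1/2}-t_a^{-1/2})+O^*(n^{-9/10}).$$
Let $B$ be an independent Brownian motion on $[0,t_a^{-1/2}]$, continued by
$$B(t_a^{-1/2}+v)=B(t_a^{-1/2})+D^{-1}W(D^2v),\qquad v\ge0 .$$
Given $\F_a$, this is a standard Brownian motion, so it is independent of
$\F_a$. W.o.p., $|W(v)-W(v')|=\tO(|v-v'|^{1/2}+n^{-1})$ for all $v,v'\in[0,1]$.
Hence (\ref{drift}) gives
\begin{equation}\label{gauss}
Y_j=D\{Z(t_j)-Z(t_a)\}+O^*(n^{-9/20}).
\end{equation}
For the same reason, the oscillation of $DZ$ over each interval
$[t_{j+1},t_j]$ is $O^*(n^{-9/20})$, and so is that of $DR$.

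{\it Step 4: reflection.} In a free step $x_i=0$ and
$0\le\Delta x_i=O^*(n^{-3/5})$. So $x_j\ge Y_j-Y_i$ for every $a\le i\le j$.
Taking $i$ to be the last free step in $[a,j)$, or $i=a$ if there is none, we
get
$$0\le x_j-\max_{a\le i\le j}(Y_j-Y_i)\le x_a+O^*(n^{-3/5}).$$
Similarly, for $t\le t_a$,
$$0\le R(t)-\sup_{t\le t'\le t_a}\{Z(t)-Z(t')\}\le R(t_a).$$
By Lemma \ref{Lbefore} and (\ref{tail}), both $x_a$ and $DR(t_a)$ are
$\tO(n^{-2/5-3\eta/2})$. Now (\ref{gauss}) gives (\ref{winx}) when $\eta$ is
small.

{\it Step 5: the loss.} We have
$\E_j\ell_j=\rho_jx_j+\tO(1/s_j)=x_j+O^*(n^{-3/5})$, and these means add up to
$O^*(n^{1/5})$. By Lemma \ref{Lfreed} and (\ref{riemann}),
$$\sum_{a\le j<b}\ell_j=\frac S4\sum_{a\le j<b}x_j(t_j-t_{j+1})+O^*(n^{1/10}).$$
Insert (\ref{winx}), and use $St_a\le n^{3/5+\eta}$ and the bound on the
oscillation of $DR$. This gives (\ref{winl}). \qed

\begin{lemma}\label{Lafter}
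W.o.p., $\max_{j\ge b}X_j+\sum_{j\ge b}\ell_j=\tO(n^{1/5-\eta/2})$.
\end{lemma}

\pf Put $y=n^{1/5-\eta/2}$ and $\lambda=(\log n)^2/y$. By (\ref{tail}),
$R(t_b)=\tO(n^{\eta/4})$ w.o.p. So (\ref{winx}) gives
$X_b=\tO(n^{1/5-3\eta/4})\le y/2$.

Consider the steps $j\ge b$ made while $X\le y$ and $s\ge2y$. Lemma \ref{Lq}
applies to them. There are at most $n^{3/5-\eta}$ such steps, and
$z\le z_b=O(n^{-1/5-\eta/2})$. So the error terms in (\ref{mgf}) add up to
$$\tO\big(\lambda^2n^{2/5-3\eta/2}+\lambda n^{1/10}+\lambda\big)=o(1).$$
Thus, during a run of leaf steps, $e^{\lambda X}$ is a supermartingale up to a
predictable factor between $1$ and $2$. Every run starts with $X\le y/2$, so it
takes $X$ above $y$ with probability at most $2e^{-(\log n)^2/2}$. Hence
w.o.p.\ $X\le y$ as long as $s\ge2y$.

The conditional means of the losses during this time add up to
$\sum_j\tO(y/s_j)=\tO(y)$, and Lemma \ref{Lfreed} applies. Once $s<2y$, fewer
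than $2y$ non-isolated vertices remain. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Part (i) was checked after
(\ref{scales}). The variables $S$ and $\omega$ are $\F_a$-measurable, so they
are independent of $B$. Take $\gamma=\eta/4$.

By (\ref{ends}) and Markov's inequality, the integral of $R$ outside
$[t_b,t_a]$ is $O(n^{-\eta/3})$ w.o.p. Combining this with (\ref{winl}) and
Lemmas \ref{Lbefore} and \ref{Lafter} gives (\ref{apL}).

For $a\le j\le b$, multiply (\ref{winx}) by $s_j$ and note that
$s_jDR(t_j)=4\omega V(t_j)$. This gives (\ref{apX}) for these $j$. For the
other $j\ge J$ we have $X_j=\tO(n^{1/5-\eta/2})$ by Lemmas \ref{Lbefore} and
\ref{Lafter}. Conditionally on $S$, apply (\ref{tail}) at the $O(n)$ points
$t=s/S$ with $s$ a positive integer not exceeding $s_0$. W.o.p.,
$V(t)=\tO(\min(t^{-1/2},t^{3/4}))$ at all of them. So
$\omega V(t_j)=\tO(n^{1/5-\eta/2})$ for $j\notin[a,b]$ as well, which completes
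the proof of (\ref{apX}). \qed

\noindent{\bf Proof of Theorem \ref{T2}.} Let $\mathcal S$ be the event that
the multigraph is simple. By Lemma \ref{Lsimple}, $\PP(\mathcal S)\ge c_0$. We
show that $\mathcal S$ is asymptotically independent of the rescaled loss.

Let $\mathcal S_j$ be the event that the edges revealed before step $j$ include
no loop and no repeated edge. Every revealed edge has a deleted endpoint. So
$\mathcal S$ occurs exactly when $\mathcal S_j$ occurs and the remaining
multigraph is simple. At the times $a$ and $b$ we have $\rho=1+o(1)$ w.o.p.,
and Lemma \ref{Lsimple} gives
$$\E\big|\PP(\mathcal S|\F_j)-e^{-3/4}1_{\mathcal S_j}\big|\to0,
\qquad j\in\{a,b\}.$$
Hence $\PP(\mathcal S_a)$ and $\PP(\mathcal S_b)$ both equal
$e^{3/4}\PP(\mathcal S)+o(1)$. As $\mathcal S_b\subset\mathcal S_a$, it follows
that $\PP(\mathcal S_a\setminus\mathcal S_b)\to0$.

Let $\bar\omega=(27\kappa n/4)^{1/5}$ and $L'=\sum_{a\le j<b}\ell_j$. The
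variable $L'$ is $\F_b$-measurable. Both $L_n/\bar\omega-\Lambda$ and
$L'/\bar\omega-\Lambda$ tend to $0$ in probability. Since $\Lambda$ is
independent of $\F_a$, for every bounded Lipschitz function $f$,
\begin{align*}
\E[f(L_n/\bar\omega);\mathcal S]
&=e^{-3/4}\,\E[f(L'/\bar\omega);\mathcal S_b]+o(1)\\
&=e^{-3/4}\,\E[f(\Lambda);\mathcal S_a]+o(1)
=\E f(\Lambda)\,\PP(\mathcal S)+o(1).
\end{align*}
This proves convergence in distribution given $\mathcal S$. By (\ref{apL}),
Proposition \ref{P2} and $L_n\le n$, every moment of $n^{-1/5}L_n$ is bounded
in $n$. It remains bounded after conditioning on $\mathcal S$, so all moments
converge. \qed

\begin{center}
REFERENCES
\end{center}
{\small
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=1pt}
\item Aronson, J., Frieze, A. and Pittel, B. G. (1998). Maximum matchings in
sparse random graphs: Karp--Sipser revisited. {\em Random Structures
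Algorithms} {\bf 12} 111--177.
\item Bai, Z. D., Hu, F. and Zhang, L. X. (2002). Gaussian approximation
theorems for urn models and their applications. {\em Ann. Appl. Probab.}
{\bf 12} 1149--1173.
\item Bohman, T. and Frieze, A. (2011). Karp--Sipser on random graphs with a
fixed degree sequence. {\em Combin. Probab. Comput.} {\bf 20} 721--741.
\item Bordenave, C., Lelarge, M. and Salez, J. (2011). The rank of diluted
random graphs. {\em Ann. Probab.} {\bf 39} 1097--1121.
\item Budzinski, T. and Contat, A. (2024). The critical Karp--Sipser core of
Erd\H os--R\'enyi random graphs. arXiv preprint.
\item Budzinski, T., Contat, A. and Curien, N. (2022). The critical
Karp--Sipser core of random graphs. arXiv preprint.
\item Dembo, A. and Montanari, A. (2008). Finite size scaling for the core of
large random hypergraphs. {\em Ann. Appl. Probab.} {\bf 18} 1993--2040.
\item Freedman, D. A. (1975). On tail probabilities for martingales. {\em Ann.
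Probab.} {\bf 3} 100--118.
\item Frieze, A. and Pittel, B. (2004). Perfect matchings in random graphs with
prescribed minimal degree. In {\em Mathematics and Computer Science III},
Birkh\"auser, Basel, 95--132.
\item Frieze, A., Radcliffe, A. J. and Suen, S. (1995). Analysis of a simple
greedy matching algorithm on random cubic graphs. {\em Combin. Probab. Comput.}
{\bf 4} 47--66.
\item Glasgow, M., Kwan, M., Sah, A. and Sawhney, M. (2025). A central limit
theorem for the matching number of a sparse random graph. {\em J. London Math.
Soc.} {\bf 111}.
\item Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its
Application}. Academic Press, New York.
\item Janson, S. (2009). The probability that a random multigraph is simple.
{\em Combin. Probab. Comput.} {\bf 18} 205--225.
\item Janson, S. and Luczak, M. J. (2007). A simple solution to the $k$-core
problem. {\em Random Structures Algorithms} {\bf 30} 50--62.
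\item Karp, R. M. and Sipser, M. (1981). Maximum matchings in sparse random
graphs. In {\em Proc. 22nd IEEE Symposium on Foundations of Computer Science}
364--375.
\item Kim, J. H. (2006). Poisson cloning model for random graphs. In {\em Proc.
International Congress of Mathematicians}, Vol. III, 873--897.
\item van de Geer, S. (1995). Exponential inequalities for martingales, with
application to maximum likelihood estimation for counting processes. {\em Ann.
Statist.} {\bf 23} 1779--1801.
\item Zhang, L. X. and Hu, F. (2009). The Gaussian approximation for
multi-color generalized Friedman's urn model. {\em Sci. China Ser. A} {\bf 52}
1305--1326.
\end{list}
}

\end{document}
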